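\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[A short proof of the Li--Tolman theorems]
{A short proof of the Li--Tolman theorems on minimal fixed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the fixed set of a Hamiltonian circle action on a compact
symplectic manifold $M$ consists of two components whose dimensions add up
to $\dim(M)-2$. Li and Tolman showed that the integral cohomology ring, the
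Chern classes and the fixed set data of $M$ are those of a projective space or
of an odd-dimensional quadric. We give a short, self-contained proof.

The gradient flow maps a normal sphere of one fixed component to the other
component. We show directly that this produces a map of degree $\pm1$ from a
complex projective space. All the integral statements follow from this fact,
so equivariant cohomology is needed only with complex coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A circle action can place strong restrictions on the characteristic classes
of a manifold. Petrie's conjecture \cite{P} is a well-known instance: it
predicts that a homotopy $\CP^n$ with a non-trivial circle action has the
Pontryagin classes of $\CP^n$. Tolman \cite{T} proposed a symplectic version,
in which the action is Hamiltonian and only the even Betti numbers are
prescribed. Li and Tolman \cite{LT} solved this problem in all dimensions for
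actions with two fixed components. In place of the condition on Betti numbers,
they needed only the following.

\begin{assumption}\label{min}
$(M,\omega)$ is a compact symplectic manifold of dimension $2n$, carrying a
Hamiltonian circle action with moment map $\phi$. The fixed set has two
components, $X$ of dimension $2i$ and $Y$ of dimension $2j$, and $i+j=n-1$.
\end{assumption}

The purpose of this paper is to give a simpler proof of their two main
theorems. The first describes $M$ itself.

\begin{theorem}[Li--Tolman]\label{A}
Under Assumption~\ref{min}, there are two possibilities.
\begin{itemize}
\item[(A)] $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $c(M)=(1+x)^{n+1}$.
\item[(B)] $n\geq3$ is odd,
$$H^*(M;\Z)=\Z[x,y]/\big(x^{(n+1)/2}-2y,\;y^2\big),
\quad\text{and}\quad c(M)=\frac{(1+x)^{n+2}}{1+2x}.$$
\end{itemize}
Here $\deg(x)=2$ and $\deg(y)=n+1$.
\end{theorem}

The second describes the fixed components and their normal bundles $N_X$ and
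$N_Y$. Recall that the action is {\bf semifree} if all points which are not
fixed have trivial stabilizer.

\begin{theorem}[Li--Tolman]\label{B}
Suppose that Assumption~\ref{min} holds and that the action is effective. Set
$\ell=1$ if it is semifree and $\ell=2$ otherwise. Then
\begin{align*}
H^*(X;\Z)&=\Z[u]/(u^{i+1}), & c(X)&=(1+u)^{i+1},\\
H^*(Y;\Z)&=\Z[v]/(v^{j+1}), & c(Y)&=(1+v)^{j+1},
\end{align*}
where, as real classes, $u$ and $v$ are the restrictions of
$\ell[\omega]/|\phi(Y)-\phi(X)|$.
\begin{itemize}
\item[(A)] If the action is semifree, then $c(N_X)=(1+u)^{j+1}$ and
$c(N_Y)=(1+v)^{i+1}$.
\item[(B)] If it is not, then $i=j\geq1$, every finite stabilizer has order at
most $2$, and $Q=M^{\Z_2}$ has codimension $2$. The normal bundle $N_Q$ of $Q$
in $M$, and the normal bundles $N_X^Q$ and $N_Y^Q$ of $X$ and $Y$ in $Q$,
satisfy
\begin{align*}
c(N_Q)|_X&=1+u, & c(N_X^Q)&=\frac{(1+u)^{i+1}}{1+2u},\\
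c(N_Q)|_Y&=1+v, & c(N_Y^Q)&=\frac{(1+v)^{i+1}}{1+2v}.
\end{align*}
\end{itemize}
\end{theorem}

\begin{example}
Case (A) is realized by $\CP^n$ with the action
$\lambda\cdot[z:w]=[z:\lambda w]$, where $z\in\C^{i+1}$ and $w\in\C^{j+1}$.
\end{example}

\begin{example}
For $n=2i+1\geq3$, case (B) is realized by the quadric
$$\big\{[z_0:z:w]\in\CP^{n+1}\ \big|\ z,w\in\C^{i+1},\ z_0^2+z\cdot w=0\big\}$$
with the action $\lambda\cdot[z_0:z:w]=[z_0:\lambda^{-1}z:\lambda w]$. The
submanifold $Q$ is cut out by $z_0=0$. This quadric can be identified with the
Grassmannian of oriented planes in $\R^{n+2}$.
\end{example}

\begin{remark}
As observed in \cite[\S4]{LT}, for a non-trivial action with two fixed
components the condition $i+j=n-1$ holds whenever $b_{2s}(M)=1$ for
$0\leq s\leq n$. Indeed, $\phi$ is a perfect Morse--Bott function \cite{K}, so
$b_d(M)=b_d(X)+b_{d-\codim(Y)}(Y)$. Hence $\codim(Y)$ is the first even degree
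in which $X$ has no cohomology, namely $2i+2$.
\end{remark}

Our proof is built around one map. The gradient flow of $\phi$ carries the
normal sphere at a point of $Y$ to $X$, and so defines a map $f$ from a weighted
projective space to $X$. The condition $i+j=n-1$ says that the source and the
target have the same dimension. Li, Olbermann and Stanley \cite[\S3]{LOS} used
this map to prove that $X$ is simply connected. They deduced from
Theorem~\ref{B} that its source is homeomorphic to $\CP^i$ and that its degree
is $\pm1$. We argue in the opposite direction. We compute the degree first,
from the Euler characteristic of $X$, and then read off $H^*(X;\Z)$.

This removes all the integral and mod $p$ equivariant cohomology of \cite{LT},
including the separate arguments against torsion in \S4 and \S8 of that paper
and the divisibility arguments for $\phi(Y)-\phi(X)$. The analysis of isotropy
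submanifolds also becomes shorter. Evaluating one Poincar\'e dual class at one
point shows that $i=j$ and that certain numbers, which encode the Chern roots
of $N_X$, lie on the unit circle. Weights greater than $2$ are then excluded
without induction or integrality arguments. Finally, we need neither the
cohomology rings of the reduced spaces nor the results of \cite{T}.

Several ingredients are due to Li and Tolman: the formula for the Euler class
of $N_X$ \cite[\S4]{LT}; the relation between $c(X)$ and $c(N_X)$, and its use
together with the Euler characteristic \cite[\S\S5--6]{LT}; the idea of
factoring the Euler class over $\C$ and comparing the factors with $c_1(N_Q)$
\cite[\S7]{LT}; and the computation that excludes the weights $1,\dots,1,2$ for
$i>1$ \cite[\S8]{LT}. We prove all of these here. We assume only basic facts
about moment maps, characteristic classes and equivariant cohomology.

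Notation is fixed in \S\ref{background}, and Theorem~\ref{A} is derived from
Theorem~\ref{B} in \S\ref{ring}. The map $f$ is studied in \S\ref{sphere},
which settles the semifree case in \S\ref{semifree}. For the other actions, we
find the weights in \S\ref{isotropy} and finish the proof in
\S\ref{nonsemifree}.

\section{Background}\label{background}

This section collects the standard facts that we need; see \cite{AB,K} and
\cite[\S2]{HH}. Assumption~\ref{min} is in force from now on. Cohomology has
complex coefficients unless we indicate otherwise, and classes with constant
term $1$ are inverted as formal series. We often use the same letter for a class
and its restrictions.

Write $H^*_{S^1}(\mathrm{pt})=\C[t]$, where $t$ is the Euler class of the
representation of weight $1$. If the circle acts trivially on $F$, then
$H^*_{S^1}(F)=H^*(F)[t]$. If it acts with weight $a$ on a complex bundle
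$V\to F$ of rank $r$, the splitting principle gives
\begin{equation}\label{weight}
c^{S^1}(V)=\sum_{p=0}^r c_p(V)(1+at)^{r-p},\qquad
e^{S^1}(V)=\sum_{p=0}^r c_p(V)(at)^{r-p}.
\end{equation}
Chern classes of symplectic manifolds and of their normal bundles are defined by
an invariant compatible almost complex structure.

The moment map is an invariant Morse--Bott function with critical set $X\cup Y$.
It is non-constant on each component of $M$, so each component contains both $X$
and $Y$. Thus $M$ is connected. After rescaling $\omega$, shifting $\phi$ and
renaming the fixed components, we may assume that
$$\phi(X)=0\quad\text{and}\quad\phi(Y)=1.$$
The sets $\{\phi\leq\frac12\}$ and $\{\phi\geq\frac12\}$ are equivariantly
diffeomorphic to the disc bundles of $N_X$ and $N_Y$. So $S=\phi^{-1}(\frac12)$
is the sphere bundle of both, and the two projections
$$\pi_X\colon S\to X\subset M\quad\text{and}\quad\pi_Y\colon S\to Y\subset M$$
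are equivariantly homotopic to the inclusion of $S$ in $M$.

Denote the weights on $N_X$ by $a_0,\dots,a_j$ and those on $N_Y$ by
$-b_0,\dots,-b_i$. The $a_s$ and $b_s$ are positive integers. The orders of the
finite stabilizers are the greatest common divisors of the non-empty subfamilies
of the $a_s$, and equally of the $b_s$. In particular, the action is effective
exactly when $\gcd(a_0,\dots,a_j)=1$.

In the Cartan model, the equivariant symplectic form defines two classes
$$\alpha=[\omega-t\phi]\quad\text{and}\quad\beta=\alpha+t$$
in $H^2_{S^1}(M)$, with $\alpha|_X=[\omega|_X]$ and $\beta|_Y=[\omega|_Y]$. Fix
a point $y_0\in Y$. Then
\begin{equation}\label{y0}
\alpha|_{y_0}=-t\quad\text{and}\quad\beta|_{y_0}=0.
\end{equation}
Reversing the action and replacing $\phi$ by $1-\phi$ interchanges $X$ with $Y$,
the $a_s$ with the $b_s$, and $\alpha$ with $\beta$. This is what we mean by
{\bf symmetry}.

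Since $M\smallsetminus X$ deformation retracts onto $Y$, the Thom isomorphism
gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H^{d-\codim(X)}_{S^1}(X)\xrightarrow{\ \iota_*\ }H^d_{S^1}(M)
\to H^d_{S^1}(Y)\to\cdots,
\end{equation}
in which $(\iota_*\gamma)|_X=\gamma\, e^{S^1}(N_X)$. There are similar sequences
with $X$ and $Y$ interchanged, and in ordinary integral cohomology.

\begin{lemma}\label{basic}
Let $\Lambda=a_0\cdots a_j$.
\begin{enumerate}
\item A class in $H^*_{S^1}(M)$ of degree less than $\codim(Y)$ is determined by
its restriction to $X$.
\item Every class in $H^*_{S^1}(M)$ is determined by its restrictions to $X$
and $Y$.
\item $\iota_*1=\Lambda\beta^{j+1}$, and hence $e^{S^1}(N_X)=\Lambda\beta^{j+1}$.
\end{enumerate}
Parts (1) and (2) do not require the condition $i+j=n-1$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{les} with $X$ and $Y$ interchanged. For (2), a class
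that vanishes on $Y$ has the form $\iota_*\gamma$. If it also vanishes on $X$,
then $\gamma\,e^{S^1}(N_X)=0$. As a polynomial in $t$, the Euler class has
leading coefficient $\Lambda\neq0$, so $\gamma=0$.

For (3), the class $\beta^{j+1}$ vanishes on $Y$ and has degree $\codim(X)$. It
is therefore a constant multiple of $\iota_*1$. At a point of $X$, these two
classes restrict to $t^{j+1}$ and $\Lambda t^{j+1}$.
\end{proof}

\section{Deducing the cohomology ring of $M$ from Theorem~\ref{B}}\label{ring}

In this section we take Theorem~\ref{B} for granted. The later sections do not
depend on this one.

\begin{proof}[Proof of Theorem~\ref{A}]
We may divide the circle by the kernel of the action, and so assume that the
action is effective. By symmetry, we may also assume that $i\geq j$.

The integral cohomology of $X$ and $Y$ lies in even degrees, so we have exact
sequences
$$0\to H^{d-2i-2}(Y;\Z)\to H^d(M;\Z)\to H^d(X;\Z)\to0.$$
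Hence $M$ has the integral cohomology groups of $\CP^n$, and restriction to $X$
is an isomorphism in degrees at most $2i$. Let $x=\ell[\omega]$. For $s\leq i$,
the class $x^s$ restricts to $u^s$, and so generates $H^{2s}(M;\Z)$.

In both cases of Theorem~\ref{B} we have $\Lambda=\ell^j$. By
Lemma~\ref{basic}(3), the Poincar\'e dual of $X$ is
$\ell^j[\omega]^{j+1}=x^{j+1}/\ell$. Therefore
$$\int_M x^n/\ell=\int_Xu^i=1.$$
If $i<s\leq n$, then $n-s\leq i$, so $x^s/\ell$ pairs to $1$ with the generator
$x^{n-s}$. By Poincar\'e duality, $x^s/\ell$ generates $H^{2s}(M;\Z)$. For
$\ell=1$ this gives the ring in (A). For $\ell=2$ we have $n=2i+1\geq3$, and we
obtain the ring in (B) with $y=x^{i+1}/2$.

Next, we claim that
\begin{equation}\label{cM}
c^{S^1}(M)=(1+\ell\alpha)^{i+1}(1+\ell\beta)^{j+1}\,
\frac{1+\alpha+\beta}{1+\ell\alpha+\ell\beta}.
\end{equation}
For $\ell=1$ and $\ell=2$ respectively, the right side restricts on $X$ to
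$$(1+u)^{i+1}(1+t+u)^{j+1}\quad\text{and}\quad
(1+u)^{i+1}(1+t+u)\frac{(1+2t+u)^{i+1}}{1+2t+2u}.$$
By Theorem~\ref{B} and \eqref{weight}, this is
$c(X)c^{S^1}(N_X)=c^{S^1}(M)|_X$. By symmetry, the two sides of \eqref{cM} agree
on $Y$ as well, so Lemma~\ref{basic}(2) proves the claim. In ordinary
cohomology, $\alpha$ and $\beta$ both become $x/\ell$, and \eqref{cM} becomes the
required formula for $c(M)$. It holds over $\Z$ because $H^*(M;\Z)$ is
torsion-free.
\end{proof}

\section{The map from a normal sphere of $Y$ to $X$}\label{sphere}

Let $\Sigma=\pi_Y^{-1}(y_0)$. This is the unit sphere in $\C^{i+1}$, with the
linear action of weights $-b_0,\dots,-b_i$. In this section we compute the
cohomology of $X$ from the invariant map
$$g=\pi_X|_\Sigma\colon\Sigma\to X,$$
first over $\C$ and then over $\Z$.

\begin{lemma}\label{complex}
We have $H^*(X)=\C[\alpha]/(\alpha^{i+1})$, and hence
$H^*_{S^1}(X)=\C[\alpha,\beta]/(\alpha^{i+1})$. Moreover,
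\begin{gather}
\int_Xc_i(X)=i+1,\quad\text{and}\label{chi}\\
c(X)\cdot c^{S^1}(N_X)\big|_{\beta=0}=\prod_{s=0}^i(1+b_s\alpha)
\quad\text{in }H^*(X).\label{cX}
\end{gather}
\end{lemma}

\begin{proof}
By the Gysin sequence, $H^*_{S^1}(\Sigma)=\C[t]/(t^{i+1})$. As a map to $M$, $g$
is equivariantly homotopic to the constant map $\pi_Y|_\Sigma$. Thus
$$g^*(\gamma|_X)=\gamma|_{y_0}\bmod t^{i+1}
\quad\text{for all }\gamma\in H^*_{S^1}(M).$$
In particular, $g^*\alpha=-t$ and $g^*\beta=0$. By Poincar\'e duality, every
non-zero homogeneous class in $H^*(X)$ divides $\alpha^i$. Since
$g^*\alpha^i\neq0$, the map $g^*\colon H^*(X)\to\C[t]/(t^{i+1})$ is injective.
Its image contains $t$, so it is an isomorphism.

This proves the first claim. It also shows that $X$ has Euler characteristic
$i+1$, which is \eqref{chi}. Finally, take $\gamma=c^{S^1}(M)$. Then
$\gamma|_X=c(X)c^{S^1}(N_X)$ and $\gamma|_{y_0}=\prod(1-b_st)$, which gives
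\eqref{cX}.
\end{proof}

\begin{proposition}\label{degree}
Let $\ell\in\{1,2\}$ and $u=\ell\alpha|_X$. Suppose that
$(b_0,\dots,b_i)=(1,\ell,\dots,\ell)$ and that $c(X)=(1+u)^{i+1}$ in $H^*(X)$.
Then $H^*(X;\Z)=\Z[u]/(u^{i+1})$.
\end{proposition}

\begin{proof}
We may assume that $i\geq1$. Define
$$\rho\colon\Sigma\to\CP^i,\qquad\rho(z)=[z_0^\ell:z_1:\dots:z_i].$$
This map is onto and its fibers are the orbits, so it identifies $\Sigma/S^1$
with $\CP^i$. Hence $g=f\circ\rho$ for a continuous map $f\colon\CP^i\to X$.

The pullback under $\rho$ of the tautological line bundle has the nowhere
vanishing section $(z_0^\ell,z_1,\dots,z_i)$, which is homogeneous of weight
$-\ell$. So $\rho^*h=-\ell t$ in $H^2_{S^1}(\Sigma)$ for a generator $h$ of
$H^2(\CP^i;\Z)$. Since also $\rho^*f^*u=g^*u=-\ell t\neq0$, we have $f^*u=h$.
On the other hand, $c_i(X)=(i+1)u^i$ by hypothesis, so $\int_Xu^i=1$ by
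\eqref{chi}. Therefore $f$ has degree $\pm1$.

It follows that $f_*\big(f^*\gamma\cap[\CP^i]\big)=\pm\gamma\cap[X]$ for all
$\gamma\in H^*(X;\Z)$. By Poincar\'e duality, $f^*$ embeds $H^*(X;\Z)$ as a
direct summand of the free group $H^*(\CP^i;\Z)$. Both groups have rank $i+1$,
so $f^*$ is an isomorphism.
\end{proof}

In particular, under these hypotheses $H^*(X;\Z)$ is torsion-free. Formulas for
Chern classes on $X$ then hold over $\Z$ as soon as they hold over $\C$.

\section{Proof of Theorem~\ref{B} in the semifree case}\label{semifree}

Here all the $a_s$ and $b_s$ equal $1$. By Lemma~\ref{basic}(3),
$e^{S^1}(N_X)=(t+\alpha)^{j+1}$. So \eqref{weight} gives
$$c(N_X)=(1+\alpha)^{j+1}\quad\text{and}\quad c^{S^1}(N_X)=(1+\beta)^{j+1}.$$
Now \eqref{cX} reads $c(X)=(1+\alpha)^{i+1}$. Proposition~\ref{degree}, with
$\ell=1$, completes the proof of the claims about $X$. Those about $Y$ follow by
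symmetry.\qed

\section{Isotropy submanifolds and weights}\label{isotropy}

Throughout this section the action is effective but not semifree. Our goal is to
show that the weights on $N_X$ are $1,2,\dots,2$. By symmetry, we may assume that
$i\geq j$.

Let $k\geq2$ divide some $a_s$, and let $Q=M^{\Z_k}$. Each component of $Q$ is a
compact invariant symplectic submanifold, on which $\phi$ attains its extrema at
fixed points. So each component contains $X$ or $Y$. The component containing
$X$ is larger than $X$, and hence contains $Y$ as well. Thus $Q$ is connected,
with fixed set $X\cup Y$. Over $X$ and $Y$, its normal bundle $N_Q$ is the sum of
the weight subbundles whose weights are not divisible by $k$. It is non-zero
because the action is effective.

Let $V_a\subset N_X$ be the subbundle of weight $a$. By Lemma~\ref{complex},
$c(V_a)$ is a polynomial in $\alpha$ with constant term $1$ and degree at most the
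rank of $V_a$. Factoring these polynomials, we find
$\zeta_0,\dots,\zeta_j\in\C$ such that
$c(V_a)=\prod_{a_s=a}\big(1+a(1-\zeta_s)\alpha\big)$ for every $a$. By
\eqref{weight},
\begin{equation}\label{roots}
c^{S^1}(V_a)=\prod_{a_s=a}\big(1+a(\beta-\zeta_s\alpha)\big),\qquad
e^{S^1}(V_a)=\prod_{a_s=a}a(\beta-\zeta_s\alpha).
\end{equation}

\begin{lemma}\label{circle}
We have $i=j\geq1$ and, after reordering, $b_s=a_s$ for all $s$. Moreover, there
is an identity of polynomials
\begin{equation}\label{poly}
\prod_{s=0}^i(\beta-\zeta_s\alpha)=\beta^{i+1}-\lambda\alpha^{i+1},
\quad\text{where }|\lambda|=1.
\end{equation}
In particular, the $\zeta_s$ are distinct points of the unit circle.
\end{lemma}

\begin{proof}
Choose $Q=M^{\Z_k}$ as above. Its codimension $2r$ satisfies
$1\leq r\leq j\leq i$. The equivariant Poincar\'e dual of $Q$ is a class in
$H^{2r}_{S^1}(M)$ whose restriction to $Q$ is $e^{S^1}(N_Q)$. By \eqref{roots},
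it equals $\prod_{k\nmid a_s}a_s(\beta-\zeta_s\alpha)$ on $X$. By
Lemma~\ref{basic}(1), the same is true on $M$. Restricting to $y_0$ and using
\eqref{y0}, we find that
\begin{equation}\label{product}
\prod_{k\nmid a_s}a_s\zeta_s=\prod_{k\nmid b_s}(-b_s).
\end{equation}

In particular, some $\zeta_s$ is non-zero. Hence
$\prod_{s=0}^j(\beta-\zeta_s\alpha)-\beta^{j+1}$ is a non-zero homogeneous
polynomial of degree $j+1\leq i+1$. By Lemma~\ref{basic}(3) it vanishes in
$H^*_{S^1}(X)$, and so it is divisible by $\alpha^{i+1}$. Therefore $i=j$, and
the identity in \eqref{poly} holds for some $\lambda\neq0$.

Since $i=j$ and the isotropy submanifolds are connected, each positive integer
divides as many of the $a_s$ as of the $b_s$. So the two families agree up to
order. Finally, the $\zeta_s$ are the $(i+1)$-st roots of $\lambda$, and thus
have a common modulus. By \eqref{product}, this modulus is $1$.
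\end{proof}

\begin{lemma}\label{either}
Let $k\geq2$ divide some weight on $N_X$. Then at least one of the following
holds.
\begin{enumerate}
\item There is exactly one $s$ with $k\nmid a_s$, and it has $\zeta_s=-1$.
\item There is exactly one $s$ with $k\mid a_s$, and it has $\zeta_s=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=M^{\Z_k}$. Suppose first that $k\mid a_s$ for at least two indices $s$.
Then $Y$ has codimension at least $4$ in $Q$. The equation
$$c_1^{S^1}(N_Q)=\sum_{k\nmid a_s}a_s(\beta-\zeta_s\alpha)$$
holds on $X$, so it holds on $Q$ by Lemma~\ref{basic}(1) applied to $Q$. At
$y_0$, the left side is $-\sum_{k\nmid a_s}a_st$. Hence
$$\sum_{k\nmid a_s}a_s(1+\zeta_s)=0.$$
Since $|\zeta_s|=1$, taking real parts shows that $\zeta_s=-1$ in every term. The
$\zeta_s$ are distinct, so there is only one term. This is (1).

Now suppose that $k\mid a_s$ for just one $s$. Then $V_{a_s}$ is a line bundle,
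and its first Chern class $a_s(1-\zeta_s)\alpha$ is real. So $\zeta_s=\pm1$. The
circle bundle of $V_{a_s}$ is $Q\cap S$, and therefore the Euler class
$a_s(\beta-\zeta_s\alpha)$ vanishes in
$$H^2_{S^1}(Q\cap S)=H^2\big((Q\cap S)/S^1\big).$$
In this group, $\beta+\alpha=[2\omega+t(1-2\phi)]$ is twice the class of the
reduced symplectic form. It is non-zero, because $(Q\cap S)/S^1$ is a compact
manifold of dimension $2i>0$. Thus $\zeta_s=1$, which is (2).
\end{proof}

Suppose that $a_1=\dots=a_i=a\neq a_0$. Substitute $1+a\beta$ for $\beta$ and
$a\alpha$ for $\alpha$ in \eqref{poly}. Since $\alpha^{i+1}=0$ on $X$, we obtain
from \eqref{roots} that
\begin{equation}\label{two}
c^{S^1}(V_{a_0})=1+a_0(\beta-\zeta_0\alpha),\qquad
c^{S^1}(V_a)=\frac{(1+a\beta)^{i+1}}{1+a(\beta-\zeta_0\alpha)}.
\end{equation}

\begin{proposition}\label{weights}
After reordering, $(a_0,\dots,a_i)=(1,2,\dots,2)$ and $\zeta_0=-1$.
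\end{proposition}

\begin{proof}
Let $m$ be the largest weight on $N_X$. Since $M^{\Z_m}$ is connected, the
tangent spaces of $M$ at points of $X$ and of $Y$ are isomorphic complex
representations of $\Z_m$. The weights on $N_Y$ are the $-a_s$. So if $a<m$ is a
weight on $N_X$, then so is $m-a$.

Suppose that $m\geq3$. The weights have no common factor, so they do not all lie
in $\{m/2,m\}$. Hence there is a weight $a$ with $m/2<a<m$, and $m-a<a<m$ are
three distinct weights. Each of $a$ and $m$ fails to divide the other two of
these. So alternative (2) of Lemma~\ref{either} holds both for $k=a$ and for
$k=m$. This gives two indices $s$ with $\zeta_s=1$, contrary to
Lemma~\ref{circle}. Therefore $m=2$.

Apply Lemma~\ref{either} with $k=2$. Alternative (1) is our claim. Under
alternative (2), we may take $(a_0,\dots,a_i)=(2,1,\dots,1)$ and $\zeta_0=1$. By
\eqref{two},
$$c(V_1)=(1+\alpha)^{i+1}\quad\text{and}\quad
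c^{S^1}(N_X)\big|_{\beta=0}=\frac{1-2\alpha}{1-\alpha}.$$
So \eqref{cX} gives
$$c(X)=\frac{(1+\alpha)^i(1+2\alpha)(1-\alpha)}{1-2\alpha}
=\frac{(1+\alpha)^i}{1-2\alpha}+\alpha(1+\alpha)^i.$$
Thus $c_i(X)=(3^i+i)\alpha^i$, while $c_i(V_1)=(i+1)\alpha^i$. By \eqref{chi},
$$\int_Xc_i(V_1)=\frac{(i+1)^2}{3^i+i}.$$
The left side is an integer, and for $i\geq2$ the right side lies strictly
between $0$ and $1$. Hence $i=1$. Then $\zeta_1=-\zeta_0=-1$ by \eqref{poly}, and
the claim follows on exchanging the two indices.
\end{proof}

\section{Proof of Theorem~\ref{B} in the non-semifree case}\label{nonsemifree}

By Lemma~\ref{circle} and Proposition~\ref{weights}, we have $i=j\geq1$,
$\zeta_0=-1$, and
$$(a_0,\dots,a_i)=(b_0,\dots,b_i)=(1,2,\dots,2).$$
So the finite stabilizers have order at most $2$, and $Q=M^{\Z_2}$ has
codimension $2$. Moreover, $N_Q|_X=V_1$ and $N_X^Q=V_2$. By \eqref{two},
$$c^{S^1}(V_1)=1+\alpha+\beta\quad\text{and}\quad
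c^{S^1}(V_2)=\frac{(1+2\beta)^{i+1}}{1+2\alpha+2\beta}.$$
Let $u=2\alpha|_X$. Setting $t=0$, that is, $\beta=\alpha$, we get
$$c(V_1)=1+u\quad\text{and}\quad c(V_2)=\frac{(1+u)^{i+1}}{1+2u}.$$
Setting $\beta=0$ instead, we see that \eqref{cX} reads
$$c(X)\,\frac{1+\alpha}{1+2\alpha}=(1+\alpha)(1+2\alpha)^i.$$
Hence $c(X)=(1+u)^{i+1}$. Proposition~\ref{degree}, with $\ell=2$, completes the
proof of the claims about $X$. Since $i=j$, those about $Y$ follow by
symmetry.\qed

\begin{remark}
A map of degree $\pm1$ is surjective on fundamental groups. So, as in \cite{LOS},
the map $f\colon\CP^i\to X$ shows that $X$ is simply connected, and $f$ is then a
homotopy equivalence by Whitehead's theorem. The same applies to $Y$, and $M$ is
simply connected by van Kampen's theorem. The argument above therefore also
gives a complete proof of \cite[Theorem~1]{LOS}.
\end{remark}

\end{document}
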